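\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{xspace}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{result}{Result}

\newcommand{\pknapco}{\textsf{PKnapCO}\xspace}
\newcommand{\val}{\mathsf{val}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\prob}{\mathsf{prob}}
\newcommand{\Filter}{\textsf{Filter}\xspace}
\newcommand{\eps}{\varepsilon}

\title{A $9$-Approximation for Priority Knapsack Center with Outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{Priority Knapsack Center with Outliers}, every point $v$ of a metric space has a weight and a radius $r_v>0$. One has to open a set $S$ of centers of total weight at most $B$, and minimize the dilation $\alpha$ for which at least $m$ points satisfy $d(v,S)\le \alpha r_v$. Bajpai, Chakrabarty, Chekuri and Negahbani stated a $14$-approximation for this problem, and Chekuri and Song later corrected the factor to $17$. We give a deterministic $9$-approximation. It allows arbitrary weights, meets both the budget and the coverage requirement without any violation, and solves no linear program. For polynomially bounded weights we also obtain a randomized $(1+3\sqrt3)$-approximation, a ratio that Chekuri and Song had proved for unit weights, and a $9$-approximation in the lottery model of fair clustering.
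\end{abstract}

\section{Introduction}

In the $k$-Center problem all points have the same tolerance for distance. Plesn\'ik~\cite{Ple87} studied the variant, now called Priority $k$-Center, in which the distance from a point $v$ to its center is measured in units of its own radius $r_v$. Individual radii also arise in fair clustering, both in the neighborhood model of Jung, Kannan and Lutz~\cite{JKL20} and in the lottery model of Harris et al.~\cite{HLPST19}.

These connections led Bajpai, Chakrabarty, Chekuri and Negahbani~\cite{BCCN21} to study priorities together with \emph{outliers}, where only $m$ of the points have to be served. Their main theorem gives a $9$-approximation when the centers obey a cardinality or a matroid constraint, and states a $14$-approximation when they obey a knapsack constraint. Chekuri and Song~\cite{CS24} improved the cardinality case to $1+3\sqrt3\approx 6.196$. They also found an error in the analysis of the knapsack case, and their repaired proof gives a factor of $17$. To our knowledge this is the best previous ratio for the knapsack case, which is denoted by \pknapco.

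The knapsack constraint is difficult because the natural LP relaxation has an unbounded integrality gap, even when all radii are equal~\cite{CLLW16}. For equal radii, Chakrabarty and Negahbani~\cite{CN19} nevertheless obtained a tight $3$-approximation.

\medskip
\noindent{\bf Our Contributions.}
We improve the knapsack part of the main theorem of~\cite{BCCN21}, and its consequence for the lottery model. All our results hold in the more general supplier setting, where clients and facilities may be different sets.

\subsection{Statement of Results}

Our main result brings the knapsack ratio down to the factor that~\cite{BCCN21} obtains for a cardinality constraint.

\begin{result}
\pknapco has a deterministic polynomial-time $9$-approximation, for arbitrary weights and radii.
\end{result}

If any two distinct radii differ by a factor of at least $b\ge3$, the same method gives the ratio $3+\frac{2}{b-2}+\eps$ (Theorem~\ref{thm:separated}). We can also say more when the weights are small.

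\begin{result}
Suppose the weights are polynomially bounded integers. Then \pknapco has a randomized polynomial-time $(1+3\sqrt3)$-approximation, and its lottery version has a deterministic polynomial-time $9$-approximation.
\end{result}

Table~\ref{tab:results} compares these bounds with the earlier ones. They do not settle the approximability of the problem: the known hardness factor is $3$~\cite{HS86,BCCN21}, and we do not know whether it can be attained. We make no new claim for cardinality or matroid constraints.

\begin{table}[ht]
\centering
\caption{Approximation ratios under a knapsack constraint. The previous ratios are stated as $14$ in~\cite{BCCN21}; we list them with the correction from~\cite{CS24}.}
\label{tab:results}
\smallskip
\begin{tabular}{|l|c|l|}
\hline
\textbf{Problem} & \textbf{Previous} & \textbf{This paper}\\ \hline
\pknapco, arbitrary weights & 17 & $9$ (Theorem~\ref{thm:main})\\ \hline
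\pknapco, bounded weights & 17 & $1+3\sqrt3$, randomized (Theorem~\ref{thm:bounded})\\ \hline
Lottery version, bounded weights & 17 & $9$ (Theorem~\ref{thm:lottery})\\ \hline
\end{tabular}
\end{table}

\subsection{Technical Discussion}

We follow the outline of~\cite{CN19,BCCN21}. Clients are grouped around representatives, the representatives are arranged in a forest, and a dynamic program on the forest selects the centers. If the program serves too few clients, its failure tells us how to choose the groups better. We change this outline in three places.

First, the dynamic program of~\cite{BCCN21} counts a representative $u$ as served whenever a center is opened anywhere in its subtree. The clients grouped with $u$ therefore pay for the whole extent of that subtree. We count $u$ only if a center is opened in, or very close to, the ball of $u$ itself. These balls do not form a laminar family, so the program has to remember which ancestors a partial solution serves. In general there could be exponentially many possibilities. However, radii shrink geometrically down the forest, so an ancestor more than $\Theta(\log n)$ levels up can treat the whole subtree as one point. This leaves polynomially many states and enlarges each ball by a factor of only $1+1/n^2$.

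Second, we do not bucket the radii. A client joins any earlier representative whose enlarged ball lies within $9$ times the client's own radius. This one rule both separates the radii of parent and child and keeps subtrees small. If a subtree extends to $g$ times the radius of its root, the corresponding bound one level up is about $1+4g/(9-g)$. This map has a fixed point at $g=3$. Its iterates approach that point slowly enough to absorb the enlargement of the balls, so the ratio is $9$ and not $9+\eps$.

Third, the inequalities obtained from a failure have small integer coefficients and a margin of one. Hence perceptron updates~\cite{Nov62} can replace the ellipsoid method.

The ratio $1+3\sqrt3$ for bounded weights comes from combining known ingredients. We use the two-sided layering of Chekuri and Song~\cite{CS24}, and solve the resulting budgeted path packing problem by exact matching.

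\subsection{Other Related Works}

Grouping clients around well-separated representatives goes back to Hochbaum and Shmoys~\cite{HS86}. Charikar et al.~\cite{CKMN01} introduced $k$-Center with outliers, and Chakrabarty, Goyal and Krishnaswamy~\cite{CGK20} obtained a tight $2$-approximation by choosing the representatives in order of fractional coverage. The round-or-cut approach to center problems with outliers is from~\cite{CN19}. Randomized algorithms for exact-weight problems were applied to center problems in~\cite{CN19,AVZ22,CS24}. For a cardinality constraint, Harris et al.~\cite{HLPST19} obtain a $9$-approximate lottery without bucketing, by iterative rounding of the natural LP.

\section{Preliminaries}\label{sec:prelim}

We define the problem in the supplier setting. The center version is the case $F=C$.

\begin{definition}[\pknapco]
We are given facilities $F$ and clients $C$ in a metric space with distance $d$, a radius $r_v>0$ for each $v\in C$, a weight $w(f)\ge0$ for each $f\in F$, a budget $B\ge 0$, and an integer $m$ with $1\le m\le |C|$. A set $S\subseteq F$ is \emph{feasible} if $w(S)\le B$. It \emph{$\alpha$-covers} a client $v$ if $d(v,S)\le\alpha r_v$. We seek a feasible set that $\alpha$-covers at least $m$ clients, with $\alpha$ as small as possible.
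\end{definition}

All input numbers are rational. We write $n=|C|$, and we call $Y_v=\{f\in F: d(v,f)\le r_v\}$ the \emph{ball} of the client $v$.

For a $\sigma$-approximation it suffices to solve the \emph{feasibility version}: assuming that some feasible set $1$-covers $m$ clients, find a feasible set that $\sigma$-covers $m$ clients. Indeed, the optimum is one of the ratios $d(v,f)/r_v$. We scale the radii by each positive ratio in turn and keep the best solution found. To allow for an optimum of zero, we also try one positive scale that is less than $1/\sigma$ times every positive ratio.

Algorithm~\ref{alg:filter} is our grouping procedure. It takes a score $z(v)$ for each client, which plays the role of the fractional coverage in~\cite{CGK20,BCCN21}. Unless stated otherwise,
\[
\delta=1/n^2 .
\]

\begin{algorithm}[ht]
\caption{\Filter}\label{alg:filter}
\begin{algorithmic}[1]
\Require Scores $z:C\to\mathbb{Q}$
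\State $R\gets\emptyset$ \Comment{The representatives}
\For{each $v\in C$, in non-increasing order of $z(v)$}
  \If{some $u\in R$ has $d(u,v)+(1+\delta)r_u\le 9r_v$}\label{ln:test}
     \State add $v$ to $D(u)$ for one such $u$
  \Else
     \State add $v$ to $R$ and set $D(v)\gets\{v\}$
  \EndIf
\EndFor
\Ensure $R$ and $\{D(u):u\in R\}$
\end{algorithmic}
\end{algorithm}

The following properties are immediate from the algorithm and the triangle inequality.

\begin{fact}\label{fact:filter}
The sets $D(u)$, $u\in R$, partition $C$. Moreover:
\begin{enumerate}
\item[(a)] if $v\in D(u)$, then $z(u)\ge z(v)$;
\item[(b)] if $v\in D(u)$ and $d(u,f)\le(1+\delta)r_u$, then $d(v,f)\le 9r_v$;
\item[(c)] if $u,v\in R$ and $u$ was scanned before $v$, then $d(u,v)+(1+\delta)r_u>9r_v$.
\end{enumerate}
\end{fact}

\section{Priority Knapsack Center with Outliers}\label{sec:main}

This section proves our main theorem.

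\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time $9$-approximation for \pknapco.
\end{theorem}

The main step is the next lemma. It says that, after a slight enlargement of the balls, budgeted maximum coverage of the representatives can be solved exactly.

\begin{lemma}\label{lem:targets}
Let $R$ be an output of \Filter. In polynomial time we can compute \emph{targets} $Z_u\subseteq F$, for $u\in R$, with
\begin{equation}\label{eq:sandwich}
Y_u\ \subseteq\ Z_u\ \subseteq\ \{f\in F: d(u,f)\le(1+\delta)r_u\}
\end{equation}
and the following property. Given $\lambda:R\to\mathbb{Q}$, a feasible set $S$ maximizing
\[
\val(S)=\sum_{u\in R:\ S\cap Z_u\ne\emptyset}\lambda(u)
\]
can be found in polynomial time in each of these two cases:
\begin{enumerate}
\item[(i)] the values $\lambda(u)$ are nonnegative integers with sum at most $n$;
\item[(ii)] the weights $w(f)$ are polynomially bounded integers.
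\end{enumerate}
\end{lemma}

We construct the targets in Section~\ref{sec:forest} and prove the lemma in Section~\ref{sec:dp}. Section~\ref{sec:cut} derives the theorem.

\subsection{The Contact Forest}\label{sec:forest}

The following forest takes the place of the contact forest of~\cite{BCCN21}.

\begin{definition}[Contact forest]
Start with the empty forest, and insert the members of $R$ in non-decreasing order of radius. Each node $u$ has a \emph{region} $L_u\subseteq F$. When $u$ is inserted, it becomes a root, and every previous root $v$ with $L_v\cap Y_u\neq\emptyset$ becomes a child of $u$. We then set
\[
L_u=Y_u\cup\bigcup_{v\text{ child of }u}L_v .
\]
\end{definition}

By induction, the regions of the roots are pairwise disjoint at all times. The region of a node contains the regions of its descendants. If neither of two nodes is an ancestor of the other, then they lie in different trees or in the subtrees of two siblings. Siblings were roots at the same time, so in both cases the two regions are disjoint.

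The \emph{height} of a node is the largest number of edges on a downward path from it. It is at most $n-1$.

\begin{claim}\label{clm:geometry}
Let $u$ be a node of height $h$. Every child $v$ of $u$ has $r_v\le r_u/2$, and
\[
d(u,f)\le\Big(3-\frac{2}{h+1}\Big)r_u\qquad\text{for all } f\in L_u .
\]
\end{claim}

\begin{proof}
We use induction on $h$. The distance bound holds for $f\in Y_u$, which settles the case $h=0$. Let $h\ge1$, let $v$ be a child of $u$, and put $g=3-2/h$. By induction, all of $L_v$ lies within distance $gr_v$ of $v$. Fix a facility $f_0\in L_v\cap Y_u$. It shows that
\begin{equation}\label{eq:close}
d(u,v)\le r_u+gr_v .
\end{equation}

The insertion order gives $r_v\le r_u$. Hence $d(u,v)+(1+\delta)r_v\le 6r_u$, and by Fact~\ref{fact:filter}(c), \Filter cannot have scanned $v$ before $u$. So it scanned $u$ before $v$. Now Fact~\ref{fact:filter}(c) and~\eqref{eq:close} give $9r_v<(2+\delta)r_u+gr_v$, that is,
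\begin{equation}\label{eq:ratio}
r_v<\frac{2+\delta}{9-g}\,r_u\le\frac{r_u}{2}.
\end{equation}

For $f\in L_v$ we have $d(u,f)\le d(u,f_0)+d(f_0,v)+d(v,f)\le r_u+2gr_v$. Using~\eqref{eq:ratio} and $2g/(9-g)\le1$, we get
\[
\frac{d(u,f)}{r_u}\ \le\ 1+\frac{4g}{9-g}+\delta\ =\ 3-\frac{6}{3h+1}+\delta .
\]
The right side is at most $3-2/(h+1)$, because $h\le n-1$ implies
\[
\frac{6}{3h+1}-\frac{2}{h+1}=\frac{12}{(3h+1)(3h+3)}\ge\frac{12}{9n^2}\ge\delta . \qedhere
\]
\end{proof}

We now enlarge the ball of each node so that it does not split the region of any distant descendant.

\begin{definition}[Targets and traces]
Let $q=\lceil\log_2(6/\delta)\rceil$. The target $Z_u$ is the union of $Y_u$ and all regions $L_v$ such that $v$ is a descendant exactly $q$ levels below $u$ and $L_v\cap Y_u\ne\emptyset$. The \emph{trace} of a set $S\subseteq L_v$ at the node $v$ is
\[
\tr_v(S)=\{u:\ u\text{ is $v$ or an ancestor of $v$, and } S\cap Z_u\neq\emptyset\}.
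\]
\end{definition}

Note that $Z_u\subseteq L_u$.

\begin{claim}\label{clm:traces}
The targets satisfy~\eqref{eq:sandwich}. For each node $v$, the subsets of $L_v$ have at most $2^q+1=O(1/\delta)$ different traces at $v$.
\end{claim}

\begin{proof}
If $v$ is $q$ levels below $u$, then by Claim~\ref{clm:geometry} the diameter of $L_v$ is at most $6r_v\le 6\cdot2^{-q}r_u\le\delta r_u$. Each region added to $Z_u$ meets $Y_u$, so~\eqref{eq:sandwich} follows.

Now fix $v$, and let $u$ be an ancestor at least $q$ levels above it. Let $v'$ be the node $q$ levels below $u$ on the path to $v$, so that $L_v\subseteq L_{v'}$. If $L_{v'}$ meets $Y_u$, then $L_v\subseteq Z_u$. Otherwise $L_v\cap Z_u=\emptyset$, since the nodes $q$ levels below $u$ have pairwise disjoint regions. Thus $u$ belongs either to the traces of all nonempty subsets of $L_v$ or to none of them. These traces can therefore differ only in $v$ and its nearest $q-1$ ancestors. The empty set accounts for at most one more trace.
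\end{proof}

\subsection{The Dynamic Program}\label{sec:dp}

\begin{proof}[Proof of Lemma~\ref{lem:targets}]
The forest and the targets can be computed in polynomial time, and Claim~\ref{clm:traces} gives~\eqref{eq:sandwich}. It remains to maximize $\val$. Add an artificial node $o$ as the parent of all roots, with $L_o=F$ and $Z_o=\emptyset$. Every trace at $o$ is empty, and the other traces are unchanged.

For a node $v$ and a set $S\subseteq L_v$, let $\val_v(S)$ be the sum of $\lambda(u)$ over the proper descendants $u$ of $v$ with $S\cap Z_u\ne\emptyset$. Thus $\val_o=\val$. Partition $L_v$ into \emph{blocks}, namely the regions of the children of $v$ and a singleton for each remaining facility. The target of a proper descendant of $v$ lies inside one block. So if $X$ and $X'$ are disjoint unions of blocks, $S\subseteq X$, and $S'\subseteq X'$, then
\begin{equation}\label{eq:merge}
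\begin{aligned}
\tr_v(S\cup S')&=\tr_v(S)\cup\tr_v(S'),\\
\val_v(S\cup S')&=\val_v(S)+\val_v(S'),\\
w(S\cup S')&=w(S)+w(S').
\end{aligned}
\end{equation}
If $c$ is a child of $v$ and $S\subseteq L_c$, then $S$ misses all targets in the subtrees of the other children. Hence
\begin{equation}\label{eq:lift}
\tr_v(S)=\tr_c(S)\setminus\{c\},\qquad
\val_v(S)=\val_c(S)+\lambda(c)\cdot\mathbf{1}[c\in\tr_c(S)] .
\end{equation}

Consider case (i). Call the pair $(\tr_v(S),\val_v(S))$ the \emph{state} of $S$ at $v$. By Claim~\ref{clm:traces}, the subsets of $L_v$ attain $O(n/\delta)$ states. A \emph{table} for $X\subseteq L_v$ at $v$ stores, for each state attained by a subset of $X$, a lightest such subset. We compute a table for $L_v$ at every node $v$, from the leaves upwards.

The table for a singleton block is found directly. For a block $L_c$, equation~\eqref{eq:lift} shows that the state at $c$ determines the state at $v$. So we take the entries of the table for $L_c$ at $c$, and keep a lightest one for each state at $v$.

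We then merge the blocks one at a time, starting from the table for $X=\emptyset$. Given tables for $X$ and $X'$, we form all unions of an entry of the first with an entry of the second, and keep a lightest union for each state. To see that this is a table for $X\cup X'$, take any $S\subseteq X\cup X'$ and replace $S\cap X$ and $S\cap X'$ by the stored sets with the same states. By~\eqref{eq:merge}, this preserves the state of $S$ and does not increase its weight.

There are at most $n+|F|$ blocks over all nodes, and each merge examines $O(n^2/\delta^2)$ pairs. The table for $F$ at $o$ holds a lightest set of each attainable value. We return its feasible entry of largest value.

In case (ii) we exchange the roles of weight and value. The state of $S$ is $(\tr_v(S),w(S))$, and a table stores a set of largest $\val_v$ for each state. There are again polynomially many states. The same argument applies, since by~\eqref{eq:lift} the difference $\val_v(S)-\val_c(S)$ depends only on the state at $c$.
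\end{proof}

\subsection{The Round or Cut Approach}\label{sec:cut}

It remains to find good scores. We use the inequalities of Chakrabarty and Negahbani~\cite{CN19}, in a form that will also serve in Section~\ref{sec:bounded}.

\begin{definition}[Rounding step]
A \emph{$\sigma$-rounding step} takes scores $z:C\to\mathbb{Z}$. It returns either a feasible set that $\sigma$-covers at least $m$ clients, or a \emph{cut}. A cut is a set $R\subseteq C$ and a partition $\{D(u):u\in R\}$ of $C$, with $u\in D(u)$, such that
\begin{enumerate}
\item[(C1)] $z(u)\ge z(v)$ for all $u\in R$ and $v\in D(u)$;
\item[(C2)] $\sum_{u\in R:\,S\cap Y_u\neq\emptyset}|D(u)|\le m-1$ for every feasible set $S$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:cut}
Suppose that some feasible set $1$-covers at least $m$ clients. Then a feasible set that $\sigma$-covers at least $m$ clients can be found with at most $n^3$ calls to a $\sigma$-rounding step and polynomial additional time.
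\end{lemma}

\begin{proof}
Start with $z=0$ and call the rounding step repeatedly. Whenever it returns a cut, replace $z$ by $z+a$, where
\[
a(u)=1-|D(u)|\quad\text{for }u\in R,\qquad\qquad a(v)=1\quad\text{for }v\in C\setminus R .
\]
We bound the number of cuts by the perceptron argument~\cite{Nov62}. Let $S^*$ be the promised set, and let $y\in\{0,1\}^C$ be the indicator vector of the clients that it $1$-covers. For each cut, with $z$ the scores before the update,
\begin{align*}
\langle a,y\rangle&=\sum_{v\in C}y(v)-\sum_{u\in R}|D(u)|\,y(u)\ \ge\ 1 &&\text{(by (C2) for $S^*$),}\\
\langle a,z\rangle&=\sum_{u\in R}\sum_{v\in D(u)}\big(z(v)-z(u)\big)\ \le\ 0 &&\text{(by (C1)),}\\
\|a\|^2&=\sum_{u\in R}|D(u)|\,\big(|D(u)|-1\big)\ <\ n^2 .
\end{align*}
After $t\ge1$ cuts we therefore have $\langle z,y\rangle\ge t$ and $\|z\|^2<tn^2$. Since $\|y\|^2\le n$, the Cauchy--Schwarz inequality gives $t^2<tn^3$, so $t<n^3$. The scores remain polynomially bounded throughout.
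\end{proof}

If $n^3$ calls all return cuts, then the assumption of the lemma is false, and we discard the current scaling of the radii.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:cut}, it suffices to give a polynomial-time $9$-rounding step. Run \Filter on the given scores and set $\lambda(u)=|D(u)|$. Use Lemma~\ref{lem:targets}(i) to find a feasible set $S$ maximizing $\val$.

Suppose that $\val(S)\ge m$. Whenever $S$ meets $Z_u$, it $9$-covers all of $D(u)$, by~\eqref{eq:sandwich} and Fact~\ref{fact:filter}(b). The sets $D(u)$ are disjoint, so $S$ $9$-covers at least $m$ clients, and we return it.

Otherwise every feasible set has value at most $m-1$. Since $Y_u\subseteq Z_u$, the output of \Filter satisfies (C2). It satisfies (C1) by Fact~\ref{fact:filter}(a), so we return it as a cut.
\end{proof}

\begin{remark}
Retuning the constant in \Filter does not improve this analysis. With $\sigma$ in place of $9$ and with $\delta=0$, a bound $gr_u$ on the extent of a region passes from children to parent in Claim~\ref{clm:geometry} only if $1+4g/(\sigma-g)\le g$. For $1<g<\sigma$ this means $\sigma\ge 5+(g-1)+4/(g-1)\ge9$.
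\end{remark}

The ratio does improve when the radii are well separated.

\begin{theorem}\label{thm:separated}
Let $b\ge3$ and $0<\eps\le1$. Suppose that any two distinct radii differ by a factor of at least $b$. Then \pknapco has a deterministic $\big(3+\frac{2}{b-2}+\eps\big)$-approximation whose running time is polynomial in the input size and $1/\eps$.
\end{theorem}

\begin{proof}
Put $g=b/(b-2)\le3$ and $\delta=\eps$. Replace the test in Line~\ref{ln:test} of \Filter by the condition that $r_u=r_v$ and $d(u,v)\le(1+g)r_v$.

We show by induction that $L_u$ lies within distance $gr_u$ of $u$. A child $v$ of $u$ satisfies $d(u,v)\le r_u+gr_v$, as in~\eqref{eq:close}. If $r_v=r_u$, then the later of the two would not have become a representative. So $r_v\le r_u/b$, and $L_v$ lies within distance $r_u+2gr_v\le(1+2g/b)r_u=gr_u$ of $u$.

The proofs of Claim~\ref{clm:traces} and Lemma~\ref{lem:targets} use only two geometric properties: each $L_u$ lies within $3r_u$ of $u$, and radii at least halve from parent to child. Both hold here. A facility in $Z_u$ is within distance $(1+g)r_v+(1+\eps)r_v$ of each $v\in D(u)$. So the proof of Theorem~\ref{thm:main} yields a $(2+g+\eps)$-rounding step, and $2+g=3+2/(b-2)$.
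\end{proof}

\section{Polynomially Bounded Weights}\label{sec:bounded}

With small weights and randomization, we can optimize over a directed acyclic graph instead of a forest.

\begin{theorem}\label{thm:bounded}
If the weights are polynomially bounded integers, then \pknapco has a randomized polynomial-time algorithm that returns a $(1+3\sqrt3)$-approximate solution with high probability.
\end{theorem}

We use the following result on exact matching.

\begin{theorem}[\cite{MVV87,CGM92}]\label{thm:exact}
Given a bipartite graph with nonnegative integer edge lengths written in unary, and an integer $\ell$, a randomized polynomial-time algorithm either returns a perfect matching of total length exactly $\ell$ or reports failure. If such a matching exists, the algorithm fails with probability at most $1/2$.
\end{theorem}

We describe a $(1+3\sqrt3)$-rounding step. Let $b=\sqrt3$. A client $v$ has \emph{level} $i\in\mathbb{Z}$ if $b^{i-1}\le r_v<b^i$, and it is \emph{even} or \emph{odd} according to its level. Scan the clients in non-increasing order of score. A client $v$ joins $D(u)$ for one earlier representative $u$ of the same level with $Y_u\cap Y_v\ne\emptyset$. If there is none, $v$ becomes a representative, with $D(v)=\{v\}$. Let $R$ be the set of representatives. Then (C1) holds, and representatives of the same level have disjoint balls.

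Following Chekuri and Song~\cite{CS24}, we put the even and the odd levels on opposite sides. We place the facilities between them. Let $G$ be the digraph on the disjoint union of $R$ and $F$ with these arcs:
\begin{itemize}
\item For $u\in R$ and $f\in Y_u$, there is an arc $(u,f)$ if $u$ is even, and an arc $(f,u)$ if $u$ is odd.
\item Let $u,u'\in R$ have the same parity and intersecting balls, with $u$ at the higher level. There is an arc $(u,u')$ if they are even, and an arc $(u',u)$ if they are odd.
\end{itemize}
This digraph is acyclic, and each of its directed paths contains at most one facility. A \emph{packing} is a set of vertex-disjoint directed paths that each contain a facility. Its \emph{weight} is the total weight of its facilities, and its \emph{value} is the sum of $|D(u)|$ over its representatives. It is \emph{good} if its weight is at most $B$ and its value is at least $m$.

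\begin{claim}\label{clm:packing}
The facilities of a good packing form a feasible set that $(1+3\sqrt3)$-covers at least $m$ clients. If there is no good packing, then (C2) holds.
\end{claim}

\begin{proof}
Let $u$ be a representative of level $i$ on a path with facility $f$. Let $u=u_0,u_1,\dots,u_j$ be the representatives met when moving along the path from $u$ towards $f$. Consecutive balls intersect, $f\in Y_{u_j}$, and $u_l$ has level at most $i-2l$. Each $v\in D(u)$ has level $i$, and its ball meets $Y_u$. Hence
\[
d(v,f)\le r_v+2\sum_{l=0}^{j}r_{u_l}\le r_v+2b^i\sum_{l\ge0}3^{-l}=r_v+3b^i\le(1+3\sqrt3)\,r_v .
\]
This proves the first statement.

For the second, let $S$ be feasible. Assign each $u\in R$ with $S\cap Y_u\ne\emptyset$ to one facility of $S\cap Y_u$. The balls of the representatives assigned to $f$ all contain $f$, so their levels are distinct. The even ones in decreasing order of level, then $f$, then the odd ones in increasing order, form a directed path. These paths are a packing of weight $w(S)$ and value $\sum_{u:\,S\cap Y_u\ne\emptyset}|D(u)|$. If no packing is good, this value is at most $m-1$.
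\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
We reduce the search for a good packing to exact matching. Add $|F|$ dummy vertices to $G$. Each dummy has arcs to all even representatives and all facilities, and arcs from all odd representatives and all facilities. Also add a loop at every vertex.

A packing extends to a cycle cover of this digraph: close each path with its own dummy, and use loops at all other vertices. Conversely, take a cycle cover, and delete the dummies and the vertices covered by loops. Since $G$ is acyclic, a set of disjoint paths remains. Each starts at an even representative or a facility, and ends at an odd representative or a facility. No arc joins an even representative to an odd one, so each path contains a facility. The paths therefore form a packing.

Give length $|D(u)|$ to each non-loop arc leaving $u\in R$, length $(n+1)w(f)$ to each non-loop arc leaving $f\in F$, and length $0$ to all other arcs. A cycle cover whose packing has weight $W$ and value $V$ has length $(n+1)W+V$. As $0\le V\le n$, the length determines both $W$ and $V$. Cycle covers correspond to perfect matchings of the bipartite graph with an out-copy and an in-copy of every vertex. So we apply Theorem~\ref{thm:exact} to each length $(n+1)W+V$ with integers $0\le W\le\min\{B,w(F)\}$ and $m\le V\le n$.

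By repetition, the probability of missing a good packing that exists can be made exponentially small. Outside this event, Claim~\ref{clm:packing} gives a $(1+3\sqrt3)$-rounding step. The theorem follows from Lemma~\ref{lem:cut} and a union bound over the polynomially many calls.
\end{proof}

\section{Connections to Fair Clustering}\label{sec:lottery}

In the lottery model of Harris et al.~\cite{HLPST19}, the coverage requirement $m$ is replaced by a probability demand $\prob(v)\in[0,1]$ for each client. A distribution over feasible sets is an \emph{$\alpha$-lottery} if it $\alpha$-covers each client $v$ with probability at least $\prob(v)$. An $\alpha$-approximation either returns an $\alpha$-lottery or correctly reports that no $1$-lottery exists. As in~\cite{BCCN21}, we assume that the weights are polynomially bounded.

\begin{theorem}\label{thm:lottery}
Under a knapsack constraint with polynomially bounded integer weights, the lottery problem has a deterministic polynomial-time $9$-approximation.
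\end{theorem}

\begin{proof}
Run \Filter once, with scores $z=\prob$, and compute the targets of Lemma~\ref{lem:targets}. For a feasible set $S$, let $\chi^S\in\{0,1\}^R$ indicate the targets that $S$ meets. Let $P$ be the convex hull of these vectors.

By Lemma~\ref{lem:targets}(ii), we can maximize any rational linear function over $P$ in polynomial time. By the equivalence of optimization and separation and the algorithmic Carath\'eodory theorem~\cite[Chapter~6]{GLS88}, we can then do two things in polynomial time. We can find a point $p\in P$ with $p(u)\ge\prob(u)$ for all $u\in R$, or decide that there is none. We can also write such a point as a convex combination of vertices of $P$. A feasible set realizing a given vertex is found by one more optimization, with $\lambda=1$ on the support of the vertex and $\lambda=-1$ elsewhere.

If a $1$-lottery exists, then the expectation of $\chi^S$ under it is such a point $p$, because $Y_u\subseteq Z_u$. So if there is no such point, we report that no $1$-lottery exists. Otherwise the convex combination gives a distribution over feasible sets. For $v\in D(u)$, \eqref{eq:sandwich} and Fact~\ref{fact:filter}(a),(b) give
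\[
\Pr[d(v,S)\le9r_v]\ \ge\ \Pr[S\cap Z_u\neq\emptyset]\ \ge\ \prob(u)\ \ge\ \prob(v). \qedhere
\]
\end{proof}

\end{document}
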